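\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\mathbb{R}^n}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\xbar}{\bar{x}}
\newcommand{\ybar}{\bar{y}}
\newcommand{\eps}{\varepsilon}

\title[A short proof of a nonlocal Liouville theorem]{A short proof of a nonlocal Liouville theorem\\ with gradient nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Liouville theorem of Biswas, Quaas and Topp for fully nonlinear nonlocal equations of order $2s$ with a gradient term. An average over a ball replaces the Ishii--Lions estimates, and one argument covers all $s\in(0,1)$. The proof also gives a stronger statement. For $s>\frac12$ it allows growth $o(|x|^{1/(2s)})$. For $s\le\frac12$ it needs neither uniform continuity of the solution nor a globally Lipschitz Hamiltonian.
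\end{abstract}

\maketitle

\section{Introduction}

This article concerns the Liouville property for the equation
\begin{equation}\label{eq}
-\cI u+H(\nabla u)=0\quad\text{in }\Rn,
\end{equation}
where $\cI$ is a translation invariant, uniformly elliptic nonlocal operator of order $2s\in(0,2)$. The Hamiltonian $H$ is subject to no sign, growth or convexity condition.

For the Laplacian, results of this type were derived from gradient bounds by Peletier and Serrin \cite{PS78} and Lions \cite{Lions}. Linear nonlocal equations are treated, among others, by Fall \cite{Fall} and Alibaud et al.\ \cite{ATEJ}. Motivated by questions in the survey of Cirant and Goffi \cite{CG}, Biswas, Quaas and Topp \cite[Theorem~1.1]{BQT} proved that slowly growing viscosity solutions of \eqref{eq} are constant. Biswas, Sen and Topp \cite{BST} have since adapted their method to bounded solutions of equations driven by the fractional $p$-Laplacian.

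The proof in \cite{BQT} uses the Ishii--Lions technique \cite{IL90}, in the nonlocal form developed by Barles et al.\ \cite{BCCI}. One maximizes a localized version of $u(x)-u(y)-\delta\varphi(|x-y|)$ and obtains a term of favourable sign from the strict concavity of $\varphi$. This requires a Taylor expansion on a narrow cone, an estimate of the kernel on that cone, decay rates for the localization errors, and a balance between several exponents. The cases $s>\frac12$ and $s\le\frac12$ are handled with different functions $\varphi$ and under different hypotheses.

We also double the variables, but we take $\varphi(t)=t$ and use no concavity. The favourable term comes from translating both components of the maximum point by the same vector. The equation shows that such translations keep the doubled function close to its maximum, on average. Hence the means of $u$ over two large balls differ by at least $\delta$ times the distance between the centres, which slow growth does not permit.

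Several ingredients have earlier sources. The comparison of two large balls is Nelson's proof of the classical Liouville theorem \cite{Nelson}. The idea of maximizing an increment of the solution is familiar from the Choquet--Deny theorem \cite{CD60}. The closest quantitative precedent is the nonlinear maximum principle of Constantin and Vicol \cite[Theorem~2.1 and Section~3]{CV12}. For smooth bounded functions, they estimate the dissipation of a derivative or an increment from below by moving it onto the kernel and then choosing a radius. The doubling with a small constant $\delta$, as well as the weight $\psi$ below, already appear in \cite{BQT}. Our contribution is to average at the doubled maximum, and to keep the weight in the average so that it locates the maximum point. No result from these works is used in the proof.

After stating the theorem, we explain the strategy and prove two lemmas in Section~\ref{S-lem}. Section~\ref{S-proof} completes the proof.

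\subsection{Setting and main result}

We work in the setting of \cite{BQT}. Fix $s\in(0,1)$ and $0<\lambda\le\Lambda$. Let $\cK_s$ be the set of measurable kernels $K$, possibly non-symmetric, such that
\[
\lambda|z|^{-n-2s}\le K(z)\le\Lambda|z|^{-n-2s}\quad\text{for } z\ne0 .
\]
With $\omega_s(z)=(1+|z|)^{-n-2s}$ and $v\in C^{1,1}(x)\cap L^1(\omega_s)$, put
\[
L_Kv(x)=\int_{\Rn}\big[v(x+z)-v(x)-1_{\{2s\ge1\}}1_{B_1}(z)\,\nabla v(x)\cdot z\big]K(z)\,dz .
\]
The operator $\cI$ is assumed to commute with translations and to be elliptic with respect to $\cK_s$. The latter means that $\cI v-\cI w$ lies between $\inf_K L_K(v-w)$ and $\sup_K L_K(v-w)$. These properties give
\begin{equation}\label{ell}
\cI v(x)-\cI w(y)\le\sup_{K\in\cK_s}L_K\big[v(x+\cdot)-w(y+\cdot)\big](0)
\end{equation}
for $v\in C^{1,1}(x)\cap L^1(\omega_s)$ and $w\in C^{1,1}(y)\cap L^1(\omega_s)$. Nothing else about $\cI$ will be needed.

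\begin{thm}\label{T-main}
Let $s\in(0,1)$, and let $H\in C(\Rn)$ be Lipschitz on every compact subset of $\Rn\setminus\{0\}$. Suppose that $u$ is a viscosity solution of \eqref{eq} and that
\begin{equation}\label{growth}
u(x)=o(|x|^\sigma)\ \text{ as }|x|\to\infty,\qquad\text{for some }\sigma\in(0,2s)\text{ with }2s\sigma\le1 .
\end{equation}
Then $u$ is constant.
\end{thm}

This contains every case of the theorem of Biswas, Quaas and Topp.

\begin{cor}[{\cite[Theorem~1.1]{BQT}}]\label{C-BQT}
Let $H\in C(\Rn)$, and let $u$ be a viscosity solution of \eqref{eq} with $|u(x)|\le M(1+|x|)^\gamma$ in $\Rn$. Then $u$ is constant in each of the following cases:
\begin{itemize}
\item[(a)] $s>\frac12$, $\gamma\in[0,\frac1{2s})$, and $H$ is Lipschitz on every annulus $\{\eta\le|p|\le L\}$ with $\eta,L>0$;
\item[(b)] $s\le\frac12$, $\gamma\in[0,2s)$, $H$ is locally Lipschitz, and $u$ is uniformly continuous;
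\item[(c)] $s\le\frac12$, $\gamma\in[0,2s)$, and $H$ is globally Lipschitz.
\end{itemize}
\end{cor}

Indeed, \eqref{growth} holds with $\sigma=\frac1{2s}$ in case (a), and with any $\sigma\in(\gamma,2s)$ in cases (b) and (c).

\begin{rem}
For $s\le\frac12$, Theorem~\ref{T-main} removes the uniform continuity assumed in {\rm(b)}. It also covers $H(p)=\pm|p|^q$ with $0<q<1$, which neither {\rm(b)} nor {\rm(c)} allows. For $s>\frac12$ it reaches the exponent $\frac1{2s}$. We do not claim that this exponent is optimal.
\end{rem}

\subsection*{Notation}
We write $B_r(x)$ for the open ball with centre $x$ and radius $r$, and $B_r=B_r(0)$. The Lebesgue measure of a set $E$ is $|E|$, and $\fint_E=|E|^{-1}\int_E$.

\section{General strategy and technical lemmas}\label{S-lem}

We first recall the notion of solution, which is the one used in \cite{BQT}.

\begin{defi}\label{D-sol}
A function $u\in C(\Rn)\cap L^1(\omega_s)$ is a viscosity solution of \eqref{eq} if the following holds. Whenever $\varphi\in C^2(B_\rho(x))$ satisfies $\varphi(x)=u(x)$ and $\varphi\ge u$ (respectively, $\varphi\le u$) in $B_\rho(x)$, the test function $v$ equal to $\varphi$ in $B_\rho(x)$ and to $u$ outside satisfies
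\[
\cI v(x)\ge H(\nabla\varphi(x))\qquad\big(\text{respectively, }\ \cI v(x)\le H(\nabla\varphi(x))\big).
\]
\end{defi}

From now on, $u$, $H$ and $\sigma$ are as in Theorem~\ref{T-main}.

\subsection{General strategy}

As motivation only, suppose that $u$ is smooth and that $u(x)-u(y)-\delta|x-y|$ has a positive maximum at $(\xbar,\ybar)$. Then $\nabla u(\xbar)=\nabla u(\ybar)$, and so $\cI u(\xbar)=\cI u(\ybar)$. The increment $z\mapsto u(\xbar+z)-u(\ybar+z)$ is largest at $z=0$, so \eqref{ell} forces it to be a positive constant. Thus $u$ grows linearly in the direction $\xbar-\ybar$, contrary to \eqref{growth}.

To make the maximum exist we add a weight. Note that $\sigma<1$, since $\sigma^2<2s\sigma\le1$. Set
\[
\alpha=\max\{\sigma,2s\sigma\},\qquad \psi(x)=(1+|x|^2)^{\alpha/2},
\]
so that $\alpha\le1$ and $\alpha<2s$. Then $|\nabla\psi|\le1$ and $\|D^2\psi\|\le1$. Also $|\psi(x+z)-\psi(x)|\le|z|^\alpha$, because $\psi^{1/\alpha}$ is $1$-Lipschitz. The bracket in $L_K\psi(x)$ is therefore bounded by $|z|^\alpha$ outside $B_1$. Inside $B_1$ it is bounded by $|z|^2$ if $2s\ge1$, and by $|z|$ if $2s<1$. Consequently, for some constant $C_\psi>0$,
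\begin{equation}\label{Lpsi}
|L_K\psi(x)|\le C_\psi\quad\text{for all }x\in\Rn,\ K\in\cK_s .
\end{equation}

For $\delta>0$ and $0<\eps\le\delta/2$, define
\[
\phi(x,y)=\delta|x-y|+\eps\psi(x)+\eps\psi(y),\qquad \Phi(x,y)=u(x)-u(y)-\phi(x,y).
\]
Since $u=o(\psi)$ at infinity, $\Phi$ attains its maximum $m$ at some point $(\xbar,\ybar)$. Put
\[
a=\xbar-\ybar,\qquad g(z)=m-\Phi(\xbar+z,\ybar+z)\ge0 .
\]
Written out, the definition of $g$ reads
\begin{equation}\label{identity}
u(\xbar+z)-u(\ybar+z)=m+\delta|a|+\eps\psi(\xbar+z)+\eps\psi(\ybar+z)-g(z).
\end{equation}
The theorem will follow by averaging \eqref{identity} over one ball.

\subsection{Technical lemmas}

The first lemma bounds the average of $g$. This is the only place where the equation is used.

\begin{lem}\label{L-g}
There is a constant $C_\delta>0$, independent of $\eps$, such that if $a\ne0$, then
\[
\fint_{B_r}g(z)\,dz\le C_\delta\,\eps\,r^{2s}\quad\text{for all }r>0 .
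\]
\end{lem}

\begin{proof}
Let $0<\rho<|a|$. The function $m+u(\ybar)+\phi(\cdot,\ybar)$ touches $u$ from above at $\xbar$, and $u(\xbar)-m-\phi(\xbar,\cdot)$ touches $u$ from below at $\ybar$. They are smooth in $B_\rho(\xbar)$ and $B_\rho(\ybar)$, respectively. Let $v_1,v_2$ be the corresponding test functions of Definition~\ref{D-sol}. The gradients at the contact points,
\[
p_1=\delta\frac{a}{|a|}+\eps\nabla\psi(\xbar),\qquad p_2=\delta\frac{a}{|a|}-\eps\nabla\psi(\ybar),
\]
lie in the annulus $\{\delta/2\le|p|\le3\delta/2\}$. If $\ell_\delta$ is the Lipschitz constant of $H$ there, then
\begin{equation}\label{lower}
\cI v_1(\xbar)-\cI v_2(\ybar)\ge H(p_1)-H(p_2)\ge-2\ell_\delta\,\eps .
\end{equation}

By \eqref{identity} and the definition of $v_1$ and $v_2$,
\[
v_1(\xbar+z)-v_2(\ybar+z)=m+\delta|a|+\eps\psi(\xbar+z)+\eps\psi(\ybar+z)+W(z),
\]
where
\[
W(z)=\begin{cases}\delta\big(|a+z|+|a-z|-2|a|\big)&\text{if }|z|<\rho,\\ -g(z)&\text{if }|z|\ge\rho.\end{cases}
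\]
In $B_\rho$ we have $0\le W(z)\le\delta|z|^2/|a|$, since $2|a|\,|a\pm z|\le|a|^2+|a\pm z|^2$. In particular $W(0)=0$ and $\nabla W(0)=0$, so $L_KW(0)=\int_{\Rn}WK\,dz$. Combining \eqref{lower} with \eqref{ell} and \eqref{Lpsi}, we get
\[
-2\ell_\delta\,\eps\le 2C_\psi\,\eps+\frac{\Lambda\delta}{|a|}\int_{B_\rho}\frac{|z|^2}{|z|^{n+2s}}\,dz-\lambda\int_{\Rn\setminus B_\rho}\frac{g(z)}{|z|^{n+2s}}\,dz .
\]
Let $\rho\to0$. The first integral tends to zero, and monotone convergence applies to the second. Hence, for every $r>0$,
\[
\frac1{r^{n+2s}}\int_{B_r}g(z)\,dz\le\int_{\Rn}\frac{g(z)}{|z|^{n+2s}}\,dz\le\frac{2(C_\psi+\ell_\delta)}{\lambda}\,\eps .
\]
This proves the lemma with $C_\delta=2(C_\psi+\ell_\delta)/(\lambda|B_1|)$.
\end{proof}

The second lemma, which is Nelson's observation \cite{Nelson}, bounds the average of the left side of \eqref{identity}.

\begin{lem}\label{L-balls}
If $|x|,|y|\le R$ and $r>0$, then
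\[
\fint_{B_r}\big(u(x+z)-u(y+z)\big)\,dz\le\frac{n|x-y|}{r}\,\sup_{B_{R+r}}|u| .
\]
\end{lem}

\begin{proof}
Let $t=|x-y|/(2r)$. The contributions of $B_r(x)\cap B_r(y)$ to the two means cancel. This intersection contains the ball of radius $(1-t)_+r$ about $\frac12(x+y)$. The remaining part of each ball therefore has measure at most $\big(1-(1-t)_+^n\big)|B_r|\le nt|B_r|$, and it lies in $B_{R+r}$.
\end{proof}

\section{Proof of the main result}\label{S-proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Fix $\delta>0$. We claim that there is a constant $C>0$ such that
\begin{equation}\label{claim}
m\le C\eps\quad\text{for all }\eps\in(0,\delta/2].
\end{equation}
We may assume that $m>0$. Then $a\ne0$, because $\Phi$ is negative on the diagonal. Define $r>0$ by
\begin{equation}\label{radius}
C_\delta\,\eps\,r^{2s}=m+\frac\eps2\big(\psi(\xbar)+\psi(\ybar)\big).
\end{equation}
To prove \eqref{claim}, it suffices to bound $r$ independently of $\eps$.

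The weight $\psi$ is positive, and $\psi(x+z)\ge\psi(x)$ whenever $x\cdot z\ge0$. Thus $\fint_{B_r}\psi(x+z)\,dz\ge\frac12\psi(x)$ for every $x$. Averaging \eqref{identity} over $B_r$ and using Lemma~\ref{L-g} and \eqref{radius}, we obtain
\begin{equation}\label{gap}
\fint_{B_r}\big(u(\xbar+z)-u(\ybar+z)\big)\,dz\ge m+\delta|a|+\frac\eps2\big(\psi(\xbar)+\psi(\ybar)\big)-C_\delta\,\eps\,r^{2s}=\delta|a| .
\end{equation}
Since $m>0$ and $\psi(x)\ge|x|^{2s\sigma}$, equation \eqref{radius} also gives
\[
|\xbar|,\,|\ybar|\le Ar^{1/\sigma},\qquad\text{where }A=(2C_\delta)^{1/(2s\sigma)} .
\]
We apply Lemma~\ref{L-balls} to the left side of \eqref{gap} and divide by $|a|$ to find
\begin{equation}\label{final}
\delta\le\frac nr\,\sup\big\{|u(x)|:\ |x|\le r+Ar^{1/\sigma}\big\}.
\end{equation}
By \eqref{growth} and continuity, $\sup_{B_R}|u|=o(R^\sigma)$ as $R\to\infty$. Because $\sigma<1$, the right side of \eqref{final} tends to zero as $r\to\infty$. As a function of $r$, it does not depend on $\eps$. Hence $r\le r_0$ for some $r_0$ independent of $\eps$, and \eqref{claim} holds with $C=C_\delta r_0^{2s}$.

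For arbitrary $x,y\in\Rn$, \eqref{claim} yields
\[
u(x)-u(y)\le\delta|x-y|+\eps\big(C+\psi(x)+\psi(y)\big).
\]
Letting first $\eps\to0$ and then $\delta\to0$, we get $u(x)\le u(y)$. Therefore $u$ is constant.
\end{proof}

\end{document}
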